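# A short proof of the tangle correspondence for dual set separations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel, Elbracht, Erde and Teegen proved that a $4k$-tangle on one side of a bipartite graph induces a $k$-tangle on the other side, and that moving a $16k$-tangle across and back recovers its restriction to order $k$. We give a self-contained proof of both theorems in about a page. It rests on writing the order of a separation as the minimum of a sum of edge costs. The same proof lowers the factor $4$ to $3$, which is best possible, and the factor $16$ to $1$.

## 1. Definitions and results

We use the definitions of [1, Section 4.1], which adapt the tangles of Robertson and Seymour [3]. Fix a finite bipartite graph with vertex classes $X,Y$ and edge set $E$. Write $N(v)$ for the neighbourhood of a vertex $v$.

An (oriented) *separation* of $X$ is a pair $(A,B)$ with $A\cup B=X$. Its *inverse* is $(B,A)$, and its *order* is
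$$
\operatorname{ord}(A,B)=\sum_{y\in Y}\Big(\min\{|N(y)\cap A|,\,|N(y)\cap B|\}-\tfrac12|N(y)\cap A\cap B|\Big).
$$
Its *shift* $(A,B)^\triangleright$ is the separation $(C,D)$ of $Y$ given by
$$
C=\{y:|N(y)\cap A|\ge|N(y)\cap B|\},\qquad D=\{y:|N(y)\cap A|\le|N(y)\cap B|\}.
$$

For real $k>0$, let $\vec S_k(X)$ be the set of separations of $X$ of order less than $k$. A *$k$-tangle of $X$* is a set $\tau\subseteq\vec S_k(X)$ with the following properties.

- **(T1)** Of each separation in $\vec S_k(X)$ and its inverse, $\tau$ contains exactly one.
- **(T2)** There are no $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau$, distinct or not, with $A_1\cup A_2\cup A_3=X$.

The same definitions apply with $X$ and $Y$ exchanged, and the shift from $Y$ to $X$ is written $(C,D)^\triangleleft$. If $\tau$ and $\sigma$ are sets of separations of $X$ and $Y$ respectively, their *pull-backs* are
$$
{}^\triangleright\tau=\{c: c^\triangleleft\in\tau\},\qquad {}^\triangleleft\sigma=\{a: a^\triangleright\in\sigma\}.
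$$

### Previous results

The main results of Diestel, Elbracht, Erde and Teegen are the following two theorems. I know of no later improvement or simplification of either.

**Theorem A** [1, Theorem 4.4]. *If $\tau$ is a $4k$-tangle of $X$, then ${}^\triangleright\tau\cap\vec S_k(Y)$ is a $k$-tangle of $Y$.*

**Theorem B** [1, Theorem 4.5]. *Let $\tau$ be a $16k$-tangle of $X$, let $\tau'={}^\triangleright\tau\cap\vec S_{4k}(Y)$, and let $\tau''={}^\triangleleft\tau'\cap\vec S_k(X)$. Then $\tau''\subseteq\tau$.*

The proofs printed in [1] pass through tangles of the edge set and give the weaker factors $8$ and $64$. For direct proofs with the factors $4$ and $16$, the authors refer to an extended version of their paper.

### What is new

We give a short proof, from the definitions alone, of a stronger statement.

**Theorem.** *Let $\tau$ be a $K$-tangle of $X$.*

*(i) If $0<k\le K/3$, then ${}^\triangleright\tau\cap\vec S_k(Y)$ is a $k$-tangle of $Y$.*

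*(ii) For every $a\in\vec S_K(X)$, we have $a\in\tau$ if and only if $(a^\triangleright)^\triangleleft\in\tau$.*

Theorem A is the case $K=4k$ of (i). Theorem B follows from (ii), since every $a\in\tau''$ has order less than $k$ and satisfies $(a^\triangleright)^\triangleleft\in\tau$. Section 3 shows that the bound $K/3$ cannot be raised.

## 2. The proof

Identify a separation $(A,B)$ of $X$ with the function
$$
a=\mathbf 1_A-\mathbf 1_B\colon X\to\{-1,0,1\},
$$
and do the same for $Y$. Then $A=\{x:a(x)\ge0\}$, the inverse of $a$ is $-a$, and the shifts are
$$
a^\triangleright(y)=\operatorname{sgn}\sum_{x\in N(y)}a(x),\qquad c^\triangleleft(x)=\operatorname{sgn}\sum_{y\in N(x)}c(y),
$$
where $\operatorname{sgn}0=0$. In particular, shifting commutes with taking inverses.

For separations $a$ of $X$ and $c$ of $Y$, define their *disagreement*
$$
d(a,c)=\frac12\sum_{xy\in E}\big(1-a(x)c(y)\big).
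$$

**Lemma 1.** *For all separations $a$ of $X$ and $c$ of $Y$,*
$$
\operatorname{ord}(a)=d(a,a^\triangleright)\le d(a,c)\qquad\text{and}\qquad \operatorname{ord}(c)=d(c^\triangleleft,c)\le d(a,c).
$$
*In particular, shifting does not increase the order.*

*Proof.* Let $a=(A,B)$, fix $y\in Y$, and put $p=|N(y)\cap A|$ and $q=|N(y)\cap B|$. The edges at $y$ contribute $\frac12\big(|N(y)|-c(y)(p-q)\big)$ to $d(a,c)$. This is minimised by $c(y)=\operatorname{sgn}(p-q)=a^\triangleright(y)$. Since $|N(y)|=p+q-|N(y)\cap A\cap B|$, the minimum is
$$
\tfrac12\big(|N(y)|-|p-q|\big)=\min\{p,q\}-\tfrac12|N(y)\cap A\cap B|.
$$
Summing over $y$ gives the first assertion, and the second is symmetric. Together they give $\operatorname{ord}(a^\triangleright)\le d(a,a^\triangleright)=\operatorname{ord}(a)$, and likewise $\operatorname{ord}(c^\triangleleft)\le\operatorname{ord}(c)$. ∎

**Lemma 2.** *Let $a_1,a_2,a_3$ lie in a $K$-tangle $\tau$ of $X$, and let $Z\subseteq X$ be the set on which all three equal $-1$. Then $\operatorname{ord}(a_1+\mathbf 1_Z)\ge K$.*

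*Proof.* Write $a_i=(A_i,B_i)$. Then $Z=X\setminus(A_1\cup A_2\cup A_3)$ and $a_1+\mathbf 1_Z=(A_1\cup Z,B_1)$. By (T2), this separation is not in $\tau$, because $(A_1\cup Z)\cup A_2\cup A_3=X$. Nor is its inverse, because $B_1\cup A_1=X$. So by (T1) its order is at least $K$. ∎

**Proof of (i).** Let $c\in\vec S_k(Y)$. By Lemma 1, $c^\triangleleft$ has order less than $K$, so $\tau$ contains exactly one of $c^\triangleleft$ and its inverse $(-c)^\triangleleft$. This proves (T1).

Suppose that $c_1,c_2,c_3\in{}^\triangleright\tau\cap\vec S_k(Y)$ violate (T2). This means that every $y\in Y$ has $c_i(y)\ge0$ for some $i$. Put $a_i=c_i^\triangleleft\in\tau$, take $Z$ as in Lemma 2, and let $b=a_1+\mathbf 1_Z$. Every edge $xy$ satisfies
$$
1-b(x)c_1(y)\le\sum_{i=1}^3\big(1-a_i(x)c_i(y)\big).\tag{$*$}
$$
Indeed, the three terms on the right are non-negative. If $x\notin Z$, the left side equals the first of them. If $x\in Z$, the left side is $1$ and the terms on the right are $1+c_i(y)$, one of which is at least $1$.

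Summing $(*)$ over all edges and using Lemma 1, we obtain
$$
\operatorname{ord}(b)\le d(b,c_1)\le\sum_{i=1}^3d(a_i,c_i)=\sum_{i=1}^3\operatorname{ord}(c_i)<3k\le K.
$$
This contradicts Lemma 2. ∎

**Proof of (ii).** Put $c=a^\triangleright$ and $a'=c^\triangleleft$. By Lemma 1, $\operatorname{ord}(a')\le\operatorname{ord}(a)<K$. Suppose that exactly one of $a,a'$ lies in $\tau$. Replacing $a$ by $-a$ negates $c$ and $a'$, so by (T1) we may assume that $a\in\tau$ and $-a'\in\tau$.

Take $Z$ as in Lemma 2 for the triple $a,-a',-a'$. Every $x\in Z$ has $a'(x)=1$, that is, $\sum_{y\in N(x)}c(y)>0$. Hence, by Lemma 1,
$$
\operatorname{ord}(a+\mathbf 1_Z)\le d(a+\mathbf 1_Z,c)=d(a,c)-\frac12\sum_{x\in Z}\sum_{y\in N(x)}c(y)\le d(a,c)=\operatorname{ord}(a)<K.
$$
This contradicts Lemma 2. ∎

## 3. The factor 3 is best possible

Consider the star whose centre is the only vertex of $X$ and whose $3m$ leaves form $Y$, where $m\ge1$. Put $K=3m/2$. The separations $(\emptyset,X)$ and $(X,\emptyset)$ have order $0$, and the only other separation of $X$, namely $(X,X)$, has order $K$. So $\tau=\{(\emptyset,X)\}$ is a $K$-tangle of $X$.

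Partition $Y$ into sets $C_1,C_2,C_3$ of size $m$. Each $(C_i,Y)$ has order $m/2=K/3$ and shift $(\emptyset,X)$. For every $k>K/3$, these three separations therefore lie in ${}^\triangleright\tau\cap\vec S_k(Y)$ and violate (T2).

Thus (i) is sharp over all bipartite graphs, for arbitrarily large $K$. I make no claim of sharpness for graphs in which all neighbourhoods are distinct.

## 4. Comparison with the earlier proof, and credits

I have not had access to the extended version of [1], so this comparison concerns the arguments printed in [1]. The proof above does without the following ingredients.

- **Submodularity** of the order function [1, Lemma 4.1]. The proof of [1, Theorem 4.14] bounds the order of $(Z,X)$ by $3k$ and then uses submodularity to combine it with a separation of order less than $k$, giving $4k$. The inequality $(*)$ replaces both steps and saves the extra $k$.
- **Separate calculations for the order of a shift** [1, Lemmas 4.2 and 4.3]. By Lemma 1, the two order functions are the two partial minima of the single function $d$, which makes their comparison immediate.
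- **Tangles of the edge set**, with their own order function, single-edge modifications and extremal choices [1, Section 4.2].
- **Repeated transfer of tangles** to prove the round-trip statement [1, Corollaries 4.15 and 4.17]. Our proof of (ii) does not use (i), or any tangle of $Y$. This is why it loses no order.

Several ideas are borrowed. The uncovered set $Z$, the counting of edges at $Z$, and the enlargement of one side by $Z$ come from the proof of [1, Theorem 4.14]. The encoding of separations by signs appears, with the opposite convention and for a different purpose, in [1, Section 5.1]. Up to normalisation, $d$ is the bilinear energy of Kosko's bidirectional associative memories [2], where it is standard that majority updates do not increase the energy. The contribution here is to recognise both order functions of [1] as minima of this energy, and to use it to reduce each of the two theorems to a single estimate.

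## References

[1] R. Diestel, C. Elbracht, J. Erde and M. Teegen, *Duality and tangles of set separations*, arXiv:2109.08398 (2021).

[2] B. Kosko, *Bidirectional associative memories*, IEEE Transactions on Systems, Man, and Cybernetics 18 (1988), 49–60.

[3] N. Robertson and P. D. Seymour, *Graph minors. X. Obstructions to tree-decomposition*, Journal of Combinatorial Theory, Series B 52 (1991), 153–190.
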